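\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{parskip}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\ceil}[1]{\lceil #1\rceil}
\newcommand{\parts}{\vec{\sigma}}
\newcommand{\admat}{\mathbf{D}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{The extremal function for structured sparse minors: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $c(H)$ be the supremum of $e(G)/|G|$ over graphs $G$ with no $H$ minor.
Wales bounded $c(H)$, with the sharp constant $0.319\dotsc$, in terms of a
weighting of $V(H)$ that takes boundedly many values. We give a short,
self-contained proof which allows arbitrary weightings. We also give short
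proofs of the matching lower bounds, and so recover the asymptotic value of
$c(H)$ for almost all structured sparse graphs and for $K_{ft/\log t,t}$.
\end{abstract}

\maketitle

\section{Introduction}

Call two sets of vertices \emph{adjacent} if some edge joins them. A
\emph{model} of $H$ in $G$ is a family $(V_h)_{h\in V(H)}$ of disjoint
non-empty connected subsets of $V(G)$ in which $V_h$ and $V_{h'}$ are adjacent
whenever $hh'\in E(H)$. If there is one, $H$ is a \emph{minor} of $G$. For $H$
with at least two vertices, let $c(H)$ be the supremum of $e(G)/|G|$ over
non-empty graphs $G$ with no $H$ minor. Graphs are simple and logarithms are
natural.

Mader \cite{Mader67} proved that $c(H)$ is finite, and Kostochka
\cite{Kostochka} and Thomason \cite{Thomason84} found the order of $c(K_t)$.
Thomason \cite{Thomason01} later showed that
$c(K_t)=(\alpha+o(1))t\sqrt{\log t}$, with the following constant.

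\begin{definition}\label{D:alpha}
Let $\displaystyle\alpha=\max_{0<p<1}\frac{p}{2\sqrt{\log(1/(1-p))}}
=0.319\dotsc$.
\end{definition}

Myers and Thomason \cite{MT} extended this result to graphs with $t$ vertices
and $t^{1+\Omega(1)}$ edges by giving weights to the vertices. For $H$ of large
average degree $d$, Thomason and Wales \cite{TW} proved that
$c(H)\leq(\alpha+o(1))|H|\sqrt{\log d}$. This sharpened a bound of Reed and
Wood \cite{RW}, and it is tight for almost all $H$ by a result of Norin, Reed,
Thomason and Wood \cite{NRTW}. Wales \cite{Wales} then brought weights into the
sparse setting. The main theorem of that paper is the following.

\begin{theorem}[{\cite[Theorem 3.7]{Wales}}]\label{T:wales}
For all $\epsilon>0$ and $r\geq1$ there is $C$ with the following property.
Suppose $H$ has $t$ vertices and average degree $d>C$, and
$w:V(H)\to\mathbb{R}_{\geq0}$ takes at most $r$ values and satisfies
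\begin{equation}\label{eq:gamma}
\sum_{hh'\in E(H)}d^{-w(h)w(h')}\leq t.
\end{equation}
If the total weight $w(H)=\sum_h w(h)$ is at least $Ct/\sqrt{\log d}$, then
\[c(H)<(\alpha+\epsilon)\,w(H)\sqrt{\log d}.\]
\end{theorem}

Our aim is a simpler proof. We prove a stronger statement, in which neither $r$
nor $d$ appears.

\begin{theorem}\label{T:main}
For every $\epsilon>0$ there is $C$ with the following property. Let $H$ be a
graph, let $x_h\geq0$ for $h\in V(H)$, and put
\[
W=\sum_{h\in V(H)}x_h,\qquad Z=|H|+\sum_{hh'\in E(H)}e^{-x_hx_{h'}}.
\]
Then $c(H)\leq(\alpha+\epsilon)W+CZ$.
\end{theorem}

We also recover both pairs of matching bounds from \cite{Wales}. Write
$K^*_{s,t}$ for $K_{s,t}$ with its class of size $s$ made into a clique.

\begin{theorem}[{\cite[Theorems 1.8 and 1.9]{Wales}}]\label{T:bip}
For every $\epsilon>0$ there is $C$ such that, if $s\leq t$ are positive
integers and $f=(s\log t)/t>C$, then
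\[
(2\alpha-\epsilon)t\sqrt f<c(K_{s,t})\leq c(K^*_{s,t})
<(2\alpha+\epsilon)t\sqrt f .
\]
\end{theorem}

\begin{definition}
Let $\parts\in\mathbb{R}_{\geq0}^r$ have sum $1$, and let $\admat=(D_{ij})$ be
a symmetric $r\times r$ matrix with entries in $[-\infty,1]$. Put
\[
\gamma(\parts,\admat)=\inf\{\parts\cdot\beta:\ \beta\in\mathbb{R}_{\geq0}^r,\
\beta_i\beta_j\geq D_{ij}\text{ for all }i,j\}.
\]
Fix a partition $S_1,\dots,S_r$ of $\{1,\dots,t\}$ in which $|S_i|$ is
$\sigma_it$ rounded up or down. The class $\mathcal D(\parts,\admat)(t,d)$
consists of the graphs on $\{1,\dots,t\}$ having, for all $i\leq j$, exactly
$\floor{td^{D_{ij}}}$ edges with one end in $S_i$ and the other in $S_j$.
\end{definition}

\begin{theorem}[{\cite[Theorems 1.12 and 1.13]{Wales}}]\label{T:class}
For all $\epsilon>0$ and $r\geq1$ there is $d_0$ such that the following hold
whenever $t>d>d_0$ and $\gamma=\gamma(\parts,\admat)\geq\epsilon$.
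\begin{enumerate}
\item[(i)] Every $H\in\mathcal D(\parts,\admat)(t,d)$ satisfies
$c(H)\leq(\alpha+\epsilon)\gamma t\sqrt{\log d}$.
\item[(ii)] If every $\sigma_i>\epsilon$, then the proportion of
$H\in\mathcal D(\parts,\admat)(t,d)$ with
$c(H)<(\alpha-\epsilon)\gamma t\sqrt{\log d}$ is at most $2^{-t}$.
\end{enumerate}
\end{theorem}

The only earlier proof of Theorem~\ref{T:wales} that we know is the original
one, which builds on \cite{Thomason01,TW}. The short argument of Alon,
Krivelevich and Sudakov \cite{AKS} concerns complete minors and does not reach
the constant $\alpha$. We keep Thomason's division into a dense and a sparse
case, and simplify three steps.

\begin{itemize}
\item In the sparse case, the proof in \cite{Wales} covers $H$ by many smaller
graphs, reweights them, finds each as a rooted minor in a different part of
$G$, and links these minors. We replace all of this by a greedy deletion
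process that never refers to $H$. The idea of growing a connected set until its
neighbourhood is dense, and controlling the failures through a bipartite minor,
is due to Delcourt and Postle \cite{DP}. Lin \cite{Lin} measures the set by its
degree sum, as we do. Their arguments lose a constant factor in $e(G)/|G|$,
whereas ours loses an arbitrarily small fraction. For another reduction to
dense minors, see Hendrey, Norin and Wood \cite[Section 6]{HNW}.

\item In the dense case, the random sets of \cite{Thomason01,TW,Wales} are
drawn from blocks of vertices of similar degree. We draw them uniformly, and
correct for unequal degrees by a weight inside Markov's inequality. This treats
sets of all sizes at once, which is why $r$ disappears.

\item We need no `projector' to make the sets connected, because a random set
has few components. This observation is taken from \cite{AKS}.
\end{itemize}

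Other borrowed ideas are credited where they occur. Besides the inequalities of
Markov and Jensen, we use three standard results.

\emph{Menger's theorem.} Any two vertices of a $\kappa$-connected graph are
joined by $\kappa$ internally disjoint paths.

\emph{Chernoff's bound.} If $X$ is a sum of independent $\{0,1\}$-valued
variables with mean $\mu$, and $0<\xi<1$, then
$\mathbb P(X\leq(1-\xi)\mu)\leq e^{-\xi^2\mu/2}$.

\emph{Maclaurin's inequality} \cite[Theorem 52]{HLP}. If $z_v\geq0$ for
$v\in U$, and $B$ is a uniformly random $b$-element subset of $U$, then
\begin{equation}\label{eq:mac}
\mathbb E\prod_{v\in B}z_v\leq\Big(\frac1{|U|}\sum_{v\in U}z_v\Big)^b .
\end{equation}

\section{Weightings and the parameters $\gamma$ and $\gamma_r$}

Each of the upper bounds above comes from Theorem~\ref{T:main} by a choice of
weights. In this section $C'$ denotes the constant of Theorem~\ref{T:main} for
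$\epsilon/4$.

\begin{proof}[Proof of Theorem~\ref{T:wales}]
Take $x_h=w(h)\sqrt{\log d}$. Then $W=w(H)\sqrt{\log d}\geq Ct$, and $Z\leq2t$
by \eqref{eq:gamma}. So
$c(H)\leq(\alpha+\epsilon/4)W+2C't<(\alpha+\epsilon)W$ if $C$ is large.
\end{proof}

This proof works for any real $d>1$ and any number of values of $w$. The
parameter $\gamma_r(H)$ of \cite{Wales} is the least average weight of a
solution of \eqref{eq:gamma} with $d=e(H)/t$ and at most $r$ values. Hence
$c(H)<(\alpha+\epsilon)\gamma_r(H)t\sqrt{\log d}$ once
$\gamma_r(H)\sqrt{\log d}\geq C$. This is \cite[Theorem 2.5]{Wales}, with $C$
now independent of $r$. Taking $d=t$ and arbitrary $w$ gives the corresponding
bound for the parameter $\gamma(H)$ of \cite{MT}.

\begin{proof}[Proof of the upper bound in Theorem~\ref{T:bip}]
Give weight $\sqrt{(t/s)\log t}$ to the $s$ vertices of the clique in
$K^*_{s,t}$, and weight $\sqrt{(s/t)\log t}$ to the others. Then
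$W=2t\sqrt f$. There are at most $2t^2$ edges, and each has
$x_hx_{h'}\geq\log t$, so $Z\leq4t$. Thus
$c(K^*_{s,t})\leq(2\alpha+\epsilon/2)t\sqrt f+4C't$, which suffices for large
$f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:class}(i)]
Let $\beta\in\mathbb{R}_{\geq0}^r$ satisfy $\beta_i\beta_j\geq D_{ij}$ for all
$i,j$. For $h\in S_i$ put $x_h=1+\min\{\beta_i\sqrt{\log d},\,\log d\}$. An
edge between $S_i$ and $S_j$ has
$x_hx_{h'}\geq\min\{\beta_i\beta_j,1\}\log d\geq D_{ij}\log d$, so
$Z\leq(r^2+1)t$. Since $|S_i|\leq\sigma_it+1$ and $\log d\leq t$, we also have
$W\leq(\parts\cdot\beta)t\sqrt{\log d}+(r+1)t$. Taking the infimum over $\beta$
gives $c(H)\leq(\alpha+\epsilon/4)\gamma t\sqrt{\log d}+O_{\epsilon,r}(t)$. As
$\gamma\geq\epsilon$, this suffices for large $d$.
\end{proof}

\section{Breaking down the upper bound}

We now state one theorem for each case and deduce Theorem~\ref{T:main}. In this
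section and in Section~\ref{S:connector}, $H$, $x_h$, $W$ and $Z$ are as in
that theorem.

\subsection{The dense case}

For real $N>0$ put
\[
g(N)=\sup_{0<n\leq N}n\big(1-e^{-W^2/n^2}\big).
\]
Substituting $p=1-e^{-W^2/n^2}$ in Definition~\ref{D:alpha} shows that
$g(N)\leq2\alpha W$.

\begin{theorem}\label{T:dense}
For every $0<\eta<1/5$ there is $C_1=C_1(\eta)$ such that, if $N\geq C_1Z$,
then every graph with at most $N$ vertices and no $H$ minor has average degree
at most $g(N)+5\eta N$.
\end{theorem}

\subsection{The sparse case}

The error term $5\eta N$ is harmless when the order of the graph is comparable
to its average degree. The next theorem lets us pass to such a graph.

\begin{theorem}\label{T:sparse}
Let $0<\delta<1/11$, $0<q\leq1$ and $m>0$, and let $k$ be an integer with
$2\leq k\leq\delta^2m$. Let $G$ be a graph with $e(G)/|G|=m$ such that
\begin{enumerate}
\item[(a)] every minor $F$ of $G$ has $e(F)\leq m|F|$, and
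\item[(b)] every minor of $G$ with $k$ vertices has at least $q\binom k2$
non-edges.
\end{enumerate}
Then $G$ has a subgraph $J$ with $|J|\leq8m/q$ and
$e(J)/|J|\geq(1-11\delta)m$.
\end{theorem}

\subsection{Proof of Theorem~\ref{T:main}}

Define $\delta\in(0,1/12)$ by $\alpha/(1-12\delta)=\alpha+\epsilon$, and put
\[
q=\tfrac13e^{-256/\delta^4},\qquad \eta=\delta q/20,\qquad
C=2\delta^{-2}\max\{C_1(\eta),1/q\}.
\]
Suppose that $G$ has no $H$ minor and that
$m=e(G)/|G|>(\alpha+\epsilon)W+CZ$. By passing to a minor that maximises this
ratio, we may assume (a). Let $k=\floor{\delta^2m}$, so that
$k\geq\delta^2m/2\geq\max\{C_1Z,1/q\}>2$.

We check (b). We have $W\leq4m$, so $W^2/n^2\leq256/\delta^4$ for $n\geq k/2$.
Hence $g(k)\leq\max\{k/2,(1-3q)k\}=(1-3q)k$. By Theorem~\ref{T:dense} with
$N=k$, every $k$-vertex minor of $G$ has average degree at most
$(1-2q)k\leq(1-q)(k-1)$, which is (b).

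Now take $J$ from Theorem~\ref{T:sparse}, and apply Theorem~\ref{T:dense} to it
with $N=8m/q$. This gives
\[
2(1-11\delta)m\leq g(N)+5\eta N\leq2\alpha W+2\delta m .
\]
So $m\leq\alpha W/(1-12\delta)=(\alpha+\epsilon)W$, a contradiction. \qed

\section{Almost compatible sets}

Let $(A_h)_{h\in V(H)}$ be disjoint non-empty subsets of $V(G)$. The
\emph{defect} of this family is the total number of components of the graphs
$G[A_h]$, plus the number of edges $hh'$ of $H$ for which $A_h$ and $A_{h'}$
are non-adjacent. It bounds the number of paths needed to turn the family into
a model. To find a family of small defect we follow \cite{TW,Wales} in drawing
slightly too many sets and assigning the good ones at random. The saving comes
from the definition of a good set.

\begin{lemma}\label{L:sets}
For every $1<\theta\leq2$ there is a positive integer $a_0$ with the following
property. Let $G$ have $n$ vertices and minimum degree at least $\eta n>0$, and
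put $q=1-2e(G)/n^2$. Let $a_h\geq a_0$, for $h\in V(H)$, be integers with
$\theta\sum_ha_h\leq n$. Then there are disjoint sets $A_h\subseteq V(G)$ with
$|A_h|=a_h$ whose defect is at most
\[
\frac{4|H|}{\eta}+16\sum_{hh'\in E(H)}(\theta^3q)^{a_ha_{h'}} .
\]
\end{lemma}

\begin{proof}
Choose $a_0$ so that $a+1\leq\theta^a$ for all $a\geq a_0$, and
$\sum_{a\geq a_0}2\theta^{1-a}/(\theta-1)\leq1/2$.

\emph{Good sets.} The numbers $q_v=1-\deg(v)/n$ are positive and have mean $q$.
Let $M(A)$ be the set of vertices with no neighbour in $A$. Call a set $A$ of
size $a$ \emph{good} if
\begin{equation}\label{eq:good}
\frac1n\sum_{v\in M(A)}q_v^{-a}\leq\theta^a
\qquad\text{and}\qquad
\prod_{v\in A}\frac{q_v}{q}\leq\theta^a .
\end{equation}
Let $A$ be a uniformly random $a$-set. By \eqref{eq:mac} we have
$\mathbb P(v\in M(A))\leq q_v^a$ and $\mathbb E\prod_{v\in A}q_v\leq q^a$. So
both left-hand sides in \eqref{eq:good} have expectation at most $1$, and $A$
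fails to be good with probability at most $2\theta^{-a}$.

Next let $(A,B)$ be a uniformly random pair of disjoint sets of sizes
$a,b\geq a_0$. We claim that
\begin{equation}\label{eq:pair}
\mathbb P(A\text{ and }B\text{ are good and non-adjacent})
\leq(\theta^3q)^{ab}.
\end{equation}
Condition on a good set $A$. Put $z_v=(\theta q/q_v)^a$ for $v\in M(A)$, and
$z_v=0$ otherwise. By the first condition in \eqref{eq:good}, the mean of $z_v$
over $V(G)\setminus A$ is at most
\[
\frac n{n-a}(\theta^2q)^a\leq(a+1)(\theta^2q)^a\leq(\theta^3q)^a .
\]
If $B$ is good and not adjacent to $A$, then $B\subseteq M(A)$, and the second
condition for $B$ gives $\prod_{v\in B}z_v\geq1$. So \eqref{eq:pair} follows
from Markov's inequality and \eqref{eq:mac}.

\emph{Choosing the family.} Let $t_a$ be the number of vertices $h$ with
$a_h=a$. Choose uniformly at random a list of disjoint sets, with
$\floor{\theta t_a}$ sets of size $a$ for each $a$. There is room for these
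because $\theta\sum_ha_h\leq n$. Call the list \emph{successful} if it has at
least $t_a$ good sets of size $a$ for each $a$. A failure at size $a$ needs
more than $(\theta-1)t_a$ sets of that size not to be good. By Markov's
inequality this has probability at most $2\theta^{1-a}/(\theta-1)$. So the list
is successful with probability at least $1/2$. In that event, assign distinct
good sets $A_h$ of the correct sizes to the vertices of $H$, uniformly at
random.

\emph{Missing edges.} Let $hh'\in E(H)$, with $a_h=a$ and $a_{h'}=b$. Given a
successful list, $(A_h,A_{h'})$ equals any particular ordered pair of its sets
with probability at most $2/(t_at_b)$. The factor $2$ covers the case $a=b$,
where $t_a\geq2$. The list has at most $4t_at_b$ ordered pairs of sets of these
sizes. By \eqref{eq:pair}, the probability that the list is successful and
$A_h,A_{h'}$ are non-adjacent is therefore at most $8(\theta^3q)^{ab}$.

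\emph{Components.} Put the vertices of one set of the list in random order. The
first vertex of each component has no earlier neighbour. Conditioning on the
$i$th vertex and using \eqref{eq:mac}, we see that it has no earlier neighbour
with probability at most $(1-\eta)^{i-1}$. So the expected number of components
is at most $1/\eta$ for one set, and at most $2|H|/\eta$ for the whole list.

Conditioning on success at most doubles these bounds, so some outcome has
defect as small as claimed.
\end{proof}

\section{The connector}\label{S:connector}

We now prove the dense case. We pass to a highly connected subgraph by a
variant of Mader's argument \cite{Mader72}. As in \cite{Thomason01,TW}, we then
set aside a random set $R$, the connector, through which the missing paths can
be routed.

\begin{proof}[Proof of Theorem~\ref{T:dense}]
Write $g=g(N)$, and suppose that $|G|\leq N$ and $2e(G)>(g+5\eta N)|G|$. We
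find an $H$ minor in $G$, provided $C_1$ is large in terms of $\eta$.

\emph{A highly connected subgraph.} Let $U$ be a minimal non-empty set of
vertices with
\begin{equation}\label{eq:U}
2e(G[U])\geq(g+\eta N)|U|+4\eta|U|^2 .
\end{equation}
Such a set exists because $V(G)$ satisfies \eqref{eq:U}. Put $u=|U|$. Since
$2e(G[U])\leq u(u-1)$, we have $u-1\geq4\eta u$ and
$u\geq\eta N\geq\eta C_1Z$. If $U$ is split into non-empty sets $S$ and $T$,
then both violate \eqref{eq:U}, and so $e(S,T)>4\eta|S||T|$. Suppose $Y$ is a
cutset of $G[U]$, and let $S$ be the vertex set of a smallest component of
$G[U]-Y$. Then $|S||Y|\geq e(S,U\setminus S)>2\eta u|S|$. Hence $G[U]$ has
connectivity at least $2\eta u$.

\emph{The connector.} Call a path \emph{short} if it has at most $1/\eta$
internal vertices. For each pair of vertices of $U$, fix at least $2\eta u$
internally disjoint paths joining them in $G[U]$. At least $\eta u$ of these
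are short, as there are only $u$ vertices. Put each vertex of $U$ into $R$
independently with probability $\eta/2$, and let $\rho=(\eta/2)^{1+1/\eta}$.
For a given pair, the number of its short paths with interior in $R$ has mean
at least $2\rho u$. By Chernoff's bound it is below $\rho u$ with probability
at most $e^{-\rho u/4}$. Also $\mathbb P(|R|>\eta u)\leq1/2$. Since $u$ is
large, we can fix $R$ with $|R|\leq\eta u$ so that every pair is joined by at
least $\rho u$ internally disjoint short paths with interior in $R$.

\emph{The sets $A_h$.} Let $G'=G[U\setminus R]$ and $n=|G'|$, so
$u/2\leq n\leq N$. The minimum degree of $G'$ is at least $\eta u\geq\eta n$,
and $2e(G')\geq2e(G[U])-2\eta u^2>(g+\eta N)n$. By the definition of $g$,
\[
0<q:=1-2e(G')/n^2<1-g/n-\eta\leq e^{-W^2/n^2}-\eta .
\]
By uniform continuity there is $\theta\in(1,2]$, depending only on $\eta$, such
that $\theta^3(y-\eta)\leq y^{\theta^4}$ for all $y\in[0,1]$. Taking
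$y=e^{-W^2/n^2}$ shows that $\theta^3q=e^{-\lambda^2}$ for some
$\lambda>\theta^2W/n$. Take $a_0$ from Lemma~\ref{L:sets}, and put
$a_h=\max\{a_0,\ceil{x_h/\lambda}\}$. Since $n\geq\eta C_1Z/2$ and $C_1$ is
large,
\[
\theta\sum_ha_h\leq\frac{\theta W}{\lambda}+\theta a_0|H|
\leq\frac n\theta+2a_0Z\leq n .
\]
Moreover $(\theta^3q)^{a_ha_{h'}}\leq e^{-x_hx_{h'}}$. As $16\leq4/\eta$,
Lemma~\ref{L:sets} gives a family $(A_h)$ in $G'$ with defect at most
$4Z/\eta$.

\emph{Repairs.} We need at most $4Z/\eta$ paths in order to join up the
components of each $G[A_h]$, and to join $A_h$ to $A_{h'}$ for each missing
edge $hh'$. Choose them one at a time as short paths with disjoint interiors in
$R$. This is always possible, because at most $4Z/\eta^2<\rho u$ vertices of
$R$ are ever used. Adding the interior of each path to the set containing one
of its ends gives a model of $H$.
\end{proof}

\section{The sparse case}

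Let $G$ be as in Theorem~\ref{T:sparse}, and let $n=|G|$. For a set $X$ of
vertices of a graph $F$, write $\Gamma_F(X)$ for the set of vertices outside
$X$ with a neighbour in $X$. We first show that $G$ cannot have many disjoint
connected sets with large neighbourhoods. The contraction step in the proof is
Thomason's \cite[Lemma 5.1]{Thomason01}, and also appears in
\cite[Lemma 6.1]{Wales}.

\begin{lemma}\label{L:contract}
If $X_1,\dots,X_s$ are disjoint non-empty connected subsets of $V(G)$, then
$\sum_i|\Gamma_G(X_i)|\leq4kn+4ms/q$.
\end{lemma}

\begin{proof}
Select each $X_i$ independently with probability $1/2$, and contract each
selected set to a vertex. Let $B$ be the set of these vertices and $A$ the set
of all others. A pair $(i,v)$ with $v\in\Gamma_G(X_i)$ yields an edge between
$B$ and $A$ if $X_i$ is selected and $v$ lies in no selected set. This has
probability at least $1/4$, and distinct pairs yield distinct edges. Fix an
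outcome with $e(A,B)\geq\frac14\sum_i|\Gamma_G(X_i)|$, and delete the edges
inside $A$.

Take the vertices $v\in A$ in turn. If $\deg(v)<k$, delete $v$. Otherwise,
average (b) over the $k$-subsets of the neighbourhood of $v$ in the current
minor. This shows that some neighbour $b$ of $v$ is non-adjacent to at least
$q(\deg(v)-1)$ of the other neighbours. Contract $v$ into $b$. In both cases
$B$ gains at least $q(\deg(v)-k)$ edges, and the other vertices of $A$ keep
their neighbourhoods. We end with a minor of $G$ on the vertex set $B$, so (a)
gives $q(e(A,B)-kn)\leq m|B|\leq ms$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:sparse}]
We delete all the vertices of $G$ in a sequence of steps. Let $F$ be the graph
that remains. Choose a maximal non-empty connected set $X\subseteq V(F)$
subject to
\begin{equation}\label{eq:grow}
|X\cup\Gamma_F(X)|\geq\delta\sum_{v\in X}\deg_F(v).
\end{equation}
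One exists, since every single vertex satisfies \eqref{eq:grow}. Put
$S=X\cup\Gamma_F(X)$. If $|S|>8m/q$, delete $X$ and call the step \emph{large}.
Otherwise delete $S$ and call the step \emph{small}.

Suppose there are $s$ large steps, and let $T$ be the sum of $|S|$ over them.
Then $s\leq qT/(8m)$. The sets $X$ of these steps are disjoint, so
Lemma~\ref{L:contract} gives
\[
T\leq n+4kn+4ms/q\leq(4k+1)n+T/2 .
\]
Hence $T\leq9kn\leq9\delta^2mn$. By \eqref{eq:grow}, the large steps remove at
most $T/\delta\leq9\delta mn$ edges in total. The small steps therefore remove
at least $(1-9\delta)mn$ edges and at most $n$ vertices. So some small step
removes at least $(1-9\delta)m|S|$ edges.

Consider that step. A vertex of $X$ has no neighbour in $F-S$. A vertex
$v\in\Gamma_F(X)$ has fewer than $\delta\deg_F(v)$ neighbours in $F-S$, since
otherwise $X\cup\{v\}$ would satisfy \eqref{eq:grow}. As
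$\sum_{v\in S}\deg_F(v)$ is at most twice the number of edges removed, at most
a proportion $2\delta$ of these edges leave $S$. Thus $J=G[S]$ has at least
$(1-2\delta)(1-9\delta)m|S|\geq(1-11\delta)m|S|$ edges.
\end{proof}

This completes the proof of Theorem~\ref{T:main}, and of all the upper bounds.

\section{Non-adjacent sets in random graphs}

From now on, $p$ attains the maximum in Definition~\ref{D:alpha} and $q=1-p$.
By Chernoff's bound, $G(n,p)$ has at least $(p/2-o(1))n^2$ edges with
probability $1-o(1)$. Both lower bounds rest on the usual first moment estimate
(see \cite{BCE,MT}). If $A_1,\dots,A_s,B_1,\dots,B_t$ are disjoint sets of
vertices of $G(n,p)$, then by independence
\begin{equation}\label{eq:first}
\mathbb P(\text{every $A_i$ is adjacent to every $B_j$})
\leq\exp\Big(-\sum_{i,j}q^{|A_i||B_j|}\Big).
\end{equation}
The next lemma is a weak form of \cite[Lemma 7.1]{Wales}, in which we ask for
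only one non-adjacent pair.

\begin{lemma}\label{L:base}
Fix $\delta>0$. For large $d$ there is a graph $G_0$ with $N=\ceil d$ vertices,
at least $(p/2-o(1))N^2$ edges, and the following property. Let $s\geq1$, and
let $A_1,\dots,A_s,B_1,\dots,B_s$ be disjoint sets of at most $\log d$ vertices
each, with $sq^{|A_i||B_j|}\geq d^\delta$ for all $i,j$. Then some $A_i$ is not
adjacent to some $B_j$.
\end{lemma}

\begin{proof}
By \eqref{eq:first}, the property fails in $G(N,p)$ with probability at most
\[
\sum_{s\geq1}(N+1)^{2s\log d}\exp(-sd^\delta)=o(1). \qedhere
\]
\end{proof}

\section{Proof of the lower bounds}

For complete bipartite graphs, a random graph is enough.

\begin{proof}[Proof of the lower bound in Theorem~\ref{T:bip}]
We may assume $\epsilon<1$. Note that $t$ is large, since $\log t\geq f>C$. Let
$n=\floor{2(1-\epsilon)t\sqrt{f/\log(1/q)}}$. Consider disjoint sets
$A_1,\dots,A_s$ and $B_1,\dots,B_t$ of vertices of $G=G(n,p)$, with average
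sizes $a$ and $b$. Then $sa+tb\leq n$, so
$ab\leq n^2/(4st)\leq(1-\epsilon)\log t/\log(1/q)$. By Jensen's inequality,
\[
\sum_{i,j}q^{|A_i||B_j|}\geq stq^{ab}\geq st^{\epsilon}
\geq t^{1+\epsilon}/\log t .
\]
There are at most $(2t+1)^n=\exp(O(t\log^{3/2}t))$ choices for the sets. By
\eqref{eq:first}, with probability $1-o(1)$ the graph $G$ has no $K_{s,t}$
minor and satisfies
\[
e(G)/n\geq(p/2-o(1))n=(2\alpha(1-\epsilon)-o(1))t\sqrt f
>(2\alpha-\epsilon)t\sqrt f. \qedhere
\]
\end{proof}

For sparse $H$ we blow up $G_0$ and count the projections of models. This
method is due to Norin, Reed, Thomason and Wood \cite{NRTW}, and our choice of
the parts $S_i,S_j$ below follows \cite{Wales}. We replace the greedy selection
of disjoint sets in \cite{Wales} by random sampling.

\begin{proof}[Proof of Theorem~\ref{T:class}(ii)]
We may assume $\epsilon<\alpha$. Asymptotic notation refers to $d\to\infty$
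with $\epsilon$ fixed, uniformly in $t$, $\parts$ and $\admat$. Taking
$\beta=(1,\dots,1)$ shows that $\gamma\leq1$. Put $\tau=\epsilon^2/4$ and
$\delta=\tau^2$, and take $G_0$ and $N$ from Lemma~\ref{L:base}. Let
\[
\ell=\sqrt{\log d/\log(1/q)},\qquad k=\floor{(1-\epsilon)\gamma t\ell/N}.
\]
Form $G$ by replacing each vertex of $G_0$ by an independent set of size $k$,
and each edge by a complete bipartite graph. Since $k\to\infty$,
\[
e(G)/|G|\geq(p/2-o(1))kN=(1-\epsilon-o(1))\alpha\gamma t\sqrt{\log d}
\geq(\alpha-\epsilon)\gamma t\sqrt{\log d}.
\]
It remains to show that a uniformly random
$H\in\mathcal D(\parts,\admat)(t,d)$ is a minor of $G$ with probability at most
$2^{-t}$.

A \emph{blobbing} is a list $V_1,\dots,V_t$ of non-empty subsets of $V(G_0)$
that covers each vertex at most $k$ times. It can be encoded by writing out the
sets in order, marking the last vertex of each, and padding to length $kN$. So
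there are at most $(2N)^{kN}=\exp(O(t\log^{3/2}d))$ blobbings. Given a
blobbing, call a pair $hh'$ \emph{forbidden} if $V_h$ and $V_{h'}$ are disjoint
and non-adjacent. A model of $H$ in $G$ projects to a blobbing for which no
edge of $H$ is forbidden. By the union bound, it is enough to show that for
each fixed blobbing
\begin{equation}\label{eq:goal}
\mathbb P(\text{no edge of $H$ is forbidden})\leq\exp(-\Omega(td^{2\delta})).
\end{equation}

Let $b_i\ell$ be the average of $|V_h|$ over $h\in S_i$, and put
$\beta_i=b_i+2\tau$. We have $\sum_i|S_i|b_i\leq(1-\epsilon)\gamma t$ and
$|S_i|=(1+o(1))\sigma_it$, so
\[
\parts\cdot\beta\leq(1-\epsilon+o(1))\gamma+\epsilon^2/2<\gamma .
\]
Hence every entry of $\beta$ is at most $1/\epsilon$, and by the definition of
$\gamma$ there are $i,j$, possibly equal, with
$D_{ij}>\beta_i\beta_j\geq4\delta$. Let
$Y_i=\{h\in S_i:|V_h|\leq(b_i+\tau)\ell\}$, and define $Y_j$ likewise. Markov's
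inequality gives $|Y_i|\geq\tau|S_i|/(b_i+\tau)=\Omega(t)$, and similarly
$|Y_j|=\Omega(t)$. Put $s=\ceil{d^{D_{ij}-2\delta}}$. Since
$(b_i+\tau)(b_j+\tau)\leq D_{ij}-3\delta$ and $q^{\ell^2}=1/d$, all $h\in Y_i$
and $h'\in Y_j$ satisfy
\[
|V_h|,|V_{h'}|\leq\ell/\epsilon\leq\log d
\qquad\text{and}\qquad
sq^{|V_h||V_{h'}|}\geq d^\delta .
\]

Let $\rho$ be the proportion of pairs in $Y_i\times Y_j$ that are forbidden.
Sample $2s$ elements from $Y_i$ and $2s$ from $Y_j$, independently and
uniformly. Say that two samples \emph{clash} if their sets intersect, or if
they come from different sides and form a forbidden pair. A sampled set meets
at most $k\log d$ sets of the blobbing. So the sets of two given samples
intersect with probability $O(k\log d/t)=O(d^{-1}\log^{3/2}d)=o(1/s)$, and the
expected number of clashes is at most $4s^2\rho+o(s)$.

On the other hand, there are always more than $s$ clashes. Otherwise we could
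discard one sample from each clash and keep $s$ on each side, contradicting
Lemma~\ref{L:base}. Therefore $\rho\geq1/(5s)$, and a proportion
$\Omega(1/s)=\Omega(d^{2\delta-D_{ij}})$ of the possible edges between $S_i$
and $S_j$ are forbidden. The edges of $H$ between these parts form a uniformly
random set of size $\floor{td^{D_{ij}}}$, so \eqref{eq:goal} follows from
\eqref{eq:mac}.
\end{proof}

\end{document}
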